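\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}\newcommand{\Del}{\mathbb{D}}
\newcommand{\pa}{\partial}\newcommand{\eps}{\varepsilon}
\newcommand{\mF}{\mathcal{F}}\newcommand{\mE}{\mathcal{E}}\newcommand{\mW}{\mathcal{W}}
\newcommand{\bM}{\mathbf{M}}\newcommand{\bh}{\mathbf{h}}

\begin{document}
\title{Conformal Mappings and Asymptotics of Kostka Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula, with relative error tending to zero, for the Kostka numbers $K_{\lambda\mu}$ when the number $N$ of parts tends to infinity and the parts are of order $N$. It holds for all shapes $\lambda$ whose consecutive parts differ by a bounded amount, and all weights $\mu$ that lie uniformly inside the weight polytope. The formula involves a pair of conformal mappings which solves generalized string equations of the dispersionless Toda hierarchy. The Grunsky kernel of one mapping defines conductances on the complete graph, and these determine both the Gaussian factor and the constant correction to it. For the staircase shape, the formula contains McKay's enumeration of regular tournaments.
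\end{abstract}
\maketitle

\section{Introduction}

This paper applies the description of the dispersionless Toda hierarchy by pairs of conformal mappings, due to Teo \cite{Teo}, to a problem of asymptotic enumeration. We find the asymptotics of Kostka numbers when the number of rows and their lengths grow together.

Let $\lambda,\mu\in\Z^N$ be nonincreasing vectors with the same sum. The Kostka number $K_{\lambda\mu}$ is the multiplicity of the weight $\mu$ in the irreducible representation $V_\lambda$ of $GL_N$. For partitions, it counts the semistandard tableaux of shape $\lambda$ and content $\mu$. It is the coefficient of $e^{\mu\cdot z}$ in the Schur polynomial
\begin{equation}\label{weyl}
s_\lambda(e^z)=\frac{\det\left(e^{Na_iz_j}\right)}{\prod_{i<j}2\sinh\frac{z_i-z_j}{2}},\hspace{1cm} a_i=\frac1N\Bigl(\lambda_i+\frac{N+1}{2}-i\Bigr).
\end{equation}

Computing $K_{\lambda\mu}$ is $\#P$-complete \cite{Nar}. For fixed $N$, its asymptotics go back to Heckman \cite{Hec}. When $N\to\infty$ and the parts are of order $N$, Belinschi, Guionnet and Huang \cite{BGH} obtained large deviation estimates, which allow a factor $e^{o(N^2)}$. Leake and Zhang \cite{LZ} recently used the capacity $\inf_b s_\lambda(e^b)e^{-\mu\cdot b}$ to approximate $K_{\lambda\mu}$ within an exponential factor. To our knowledge, true asymptotic formulas in this regime are available only when $s_\lambda$ is an explicit product. For example, if $\lambda=(N-1,\ldots,1,0)$, then $K_{\lambda\mu}$ counts the tournaments with scores $\mu$. For odd $N$ and equal scores, McKay \cite{McK} proved that
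\begin{equation}\label{mckay}
K_{\lambda\mu}\sim\Bigl(\frac{2^{N+1}}{\pi N}\Bigr)^{(N-1)/2}\Bigl(\frac Ne\Bigr)^{1/2}.
\end{equation}
Unequal scores were treated in \cite{MW}, and Barvinok and Hartigan \cite{BH} found a formula of the same kind for contingency tables. These works use a saddle point integral in many variables, and they rely on the product form of the generating function. A general Schur polynomial has no such form.

We replace the product by a tau function. Extending the work of Wiegmann and Zabrodin \cite{WZ,Zab}, Teo \cite{Teo} attached a solution of the dispersionless Toda hierarchy to each function $\mathcal H(z_1,z_2)$ with nonzero mixed derivative. Its time variables are periods of $\mathcal H$ along a pair of independent conformal mappings. They are local coordinates because their differential is inverted by splitting a Laurent series, and the second derivatives of the logarithm of the tau function are Grunsky coefficients. The relevance of this hierarchy to the Itzykson--Zuber integral was shown by Zinn-Justin \cite{ZJ}. The leading order of that integral is due to Matytsin \cite{Mat} and to Guionnet and Zeitouni \cite{GZ}, and Huang \cite{Hua} studied its variations on the associated Riemann surface.

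In this paper, we fix $L\geq1$ and $\eps>0$ and assume that
\begin{equation}\label{hyp}
\lambda_k-\lambda_{k+1}\leq L,\hspace{1cm}\sum_{i=1}^k(\lambda_i-\mu_i)\geq\eps k(N-k),\hspace{1cm}1\leq k<N.
\end{equation}
The second condition is a uniform version of the dominance order. Let $b\in\R^N$, with $\sum b_j=0$, be the minimizer of $s_\lambda(e^b)e^{-\mu\cdot b}$. We show that there are rational functions
\begin{equation}\label{rat}
f(w)=c_1+\sum_{i=1}^N\frac{\alpha_iw}{1-v_iw},\hspace{1cm}g(w)=c_2+\sum_{j=1}^N\frac{\beta_jw}{1-u_jw},
\end{equation}
with $\alpha_i,\beta_j>0$ and $u_j,v_i\in(-1,1)$, such that
\begin{equation}\label{ratstring}
f(u_j)=b_j,\hspace{0.7cm}g(v_i)=a_i,\hspace{0.7cm}\beta_jf'(u_j)=\alpha_ig'(v_i)=\frac1N.
\end{equation}
Both are univalent on the unit disc $\Del$. With $\phi=f^{-1}$, define
\begin{equation}\label{kappa}
\kappa(x,x')=\frac{1}{4\sinh^2\frac{x-x'}2}-\frac{\phi'(x)\phi'(x')}{(\phi(x)-\phi(x'))^2},\hspace{0.8cm}D(x)=\frac1N\sum_j\kappa(x,b_j).
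\end{equation}
The kernel $\kappa$ is regular on the diagonal. Write $D_j,D_j',D_j''$ for the values of $D,D',D''$ at $b_j$. The matrix $\bM_{ij}=ND_i\delta_{ij}-\kappa(b_i,b_j)$ is the Laplacian of the complete graph with conductances $\kappa(b_i,b_j)$. Let $T$ be any of its principal cofactors, which is the weighted number of spanning trees, and let $\bM^+$ be its pseudoinverse. Put
\begin{equation}\label{Gamma}\begin{split}
\bh_i&=\frac{D_i'}{D_i}-\frac1N\sum_j\frac{\pa_2\kappa(b_i,b_j)}{D_j},\\
\Gamma&=\frac1N\sum_j\Bigl(\frac{D_j''}{8D_j^2}-\frac{D_j'^{\,2}}{12D_j^3}\Bigr)-\frac1{8N^2}\sum_{i,j}\frac{\pa_1\pa_2\kappa(b_i,b_j)}{D_iD_j}-\frac18\bh^T\bM^+\bh.
\end{split}\end{equation}
Our main result, Theorem \ref{main}, is that uniformly under \eqref{hyp},
\begin{equation}\label{formula}
K_{\lambda\mu}=(1+o(1))\,\frac{s_\lambda(e^b)\,e^{-\mu\cdot b}}{\sqrt{(2\pi)^{N-1}\,T}}\;e^{\Gamma}.
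\end{equation}

The string equations give the shape of $s_\lambda$ near the saddle point, and a probabilistic argument bounds it on the rest of the torus. The bound $L$ is used in both steps, so shapes with long horizontal edges, such as rectangles, are not covered. For enumeration, \eqref{formula} extends the tournament formula to shapes with no product structure. For conformal mappings, it identifies a Grunsky kernel with the covariance of the content of a random tableau.

\section{Schur polynomials and the Itzykson--Zuber integral}

We first collect what we need about Schur polynomials. Adding a constant to all parts of $\lambda$ and $\mu$ changes neither side of \eqref{formula}, so we take $\lambda_N=0$. The cases $k=1$ and $k=N-1$ of \eqref{hyp} give $\lambda_1\geq\eps N$. Throughout, $N$ is large, and $c,C$ are positive constants that depend only on $L$, $\eps$ and a bound $R$ for $\|b\|_\infty$.

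\subsection{The expansion at weak coupling}
For diagonal matrices $Z$ and $A$ with entries $z_j$ and $a_i$, let
$$I_N(z,a)=\int_{U(N)}e^{N\operatorname{Tr}ZUAU^*}dU.$$
By the Harish-Chandra formula, this is a constant times $\det(e^{Na_iz_j})/\Delta(a)\Delta(z)$, where $\Delta$ is the Vandermonde product. Hence
\begin{equation}\label{HC}
s_\lambda(e^z)=\dim V_\lambda\cdot I_N(z,a)\prod_{i<j}\frac{z_i-z_j}{2\sinh\frac{z_i-z_j}2}.
\end{equation}
Let $\sigma_z=\frac1N\sum\delta_{z_j}$, and define $\sigma_a$ in the same way. We use three known facts.

\begin{enumerate}
\item[(a)] There are real polynomials $\mF_{n,d}(\sigma_1,\sigma_2)$ in the moments of $\sigma_1$ and $\sigma_2$, homogeneous of degree $d$ under dilation of either argument, with the following property. For $N\geq d$, the part of $\log I_N$ of degree $d$ in $a$ is $\sum_{n\geq0}N^{2-2n}\mF_{n,d}(\sigma_z,\sigma_a)$, and this series converges coefficientwise \cite{GGN1}.
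\item[(b)] Each series $\mF_n=\sum_d\mF_{n,d}$ converges absolutely if the $k$-th moments are bounded by $r_1^k$ and $r_2^k$, where $r_1r_2<1/54$ \cite{GGN2}.
\item[(c)] There is $\eps_0>0$ such that, for every $n_0$,
$$\log I_N(z,a)=\sum_{n\leq n_0}N^{2-2n}\mF_n(\sigma_z,\sigma_a)+O(N^{-2n_0})$$
uniformly for real $z,a$ with $\|z\|_\infty\|a\|_\infty\leq\eps_0$. This is the theorem of Guionnet and Novak \cite{GN} in the form given by Buc-d'Alch\'e \cite{BdA}, which assumes only a norm bound on the matrices. One applies it to the derivative in the coupling constant and integrates.
\end{enumerate}

\subsection{Zeros}
The next statement is proved by the classical method of counting zeros of exponential sums; compare \cite{Voo}.

\begin{proposition}\label{zero}
Let $\vartheta=\pi/(2L+2)$. If $|\operatorname{Im}z_j|<\vartheta$ for all $j$, then $I_N(z,a)$ and $s_\lambda(e^z)$ are nonzero. Moreover, $\log I_N=O(N^2)$ when $\|z\|_\infty$ is bounded and $|\operatorname{Im}z_j|\leq\vartheta/2$.
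\end{proposition}
\begin{proof}
It suffices to show that a nonzero sum $p(\zeta)=\sum c_ie^{Na_i\zeta}$ has at most $N-1$ zeros, with multiplicity, in $|\operatorname{Im}\zeta|<\delta$ for each $\delta<\vartheta$. By perturbation, we may assume that all $c_i\neq0$ and that $p$ has no zeros on the boundary. Let $d_i=N(a_i-a_{i+1})\leq L+1$ and $\psi_i=\arg(c_i/c_{i+1})$. Write $\langle\psi\rangle$ for the distance from $\psi$ to $2\pi\Z$.

On the line $\operatorname{Im}\zeta=\pm\delta$, Descartes' rule bounds the number of zeros of $\operatorname{Im}(e^{-i\gamma}p)$ by the number of sign changes of its coefficients. Integrating over $\gamma\in[0,\pi)$, we find that the total variation of $\arg p$ on this line is at most $\sum\langle\psi_i\pm\delta d_i\rangle$. The two ends of the strip contribute $2\delta\sum d_i$ to the change of argument. So $2\pi$ times the number of zeros is at most
$$\sum_{i=1}^{N-1}\bigl(2\delta d_i+\langle\psi_i+\delta d_i\rangle+\langle\psi_i-\delta d_i\rangle\bigr).$$
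Since $2\delta d_i<\pi$, each term is the sum of the mutual distances of three points of a circle, and is at most $2\pi$. The last assertion follows from $|I_N|\leq e^{CN^2}$, the lower bound $e^{-CN^2}$ at real points, and the Borel--Carath\'eodory inequality.
\end{proof}

\subsection{The saddle point}
Put $\Lambda(z)=\log s_\lambda(e^z)$. By \eqref{hyp}, $\mu$ is interior to the convex hull of the weights. Therefore $b$ exists and is unique, and $\nabla\Lambda(b)=\mu$. By symmetry, $b$ is nonincreasing.

\begin{proposition}\label{saddle}
Under \eqref{hyp}, $\|b\|_\infty\leq R$ with $R$ depending only on $L$ and $\eps$.
\end{proposition}
\begin{proof}
Fix $k<N$, and let $\psi(s)=\Lambda(b_1+s,\ldots,b_k+s,b_{k+1},\ldots,b_N)-s\sum_{i\leq k}\lambda_i$. This function is convex and decreasing, and $-\psi'(0)\geq\eps k(N-k)$. Now $e^\psi$ is a polynomial in $e^{-s}$ of degree at most $Lk(N-k)$, with no zeros in a fixed sector around the positive axis. Summing over its roots gives $\psi''\leq Ck(N-k)$, where $C$ depends only on $L$.

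Since $V_\lambda$ is a quotient of the parabolic Verma module for $GL_k\times GL_{N-k}$, for $s>0$ we have
$$\psi(s)-\psi(\infty)\leq\sum_{i\leq k<j}-\log\bigl(1-e^{-s-b_i+b_j}\bigr).$$
For $s=\eps/4C$, the left side is at least $-s\psi'(2s)\geq s\eps k(N-k)/2$. Hence there are $\eta,R_0>0$, depending only on $L$ and $\eps$, such that $b_i-b_j\leq R_0$ for at least $\eta k(N-k)$ pairs $i\leq k<j$. It follows that
$$b_k-b_{k+\lceil\eta(N-k)\rceil}\leq R_0,\hspace{1cm}b_{k+1-\lceil\eta k\rceil}-b_{k+1}\leq R_0.$$
Starting from either end, we pass the middle index in a bounded number of such steps.
\end{proof}

\section{String equations and the tau function}

In this section, we continue the functions $\mF_n$ from weak coupling to the data given by $\lambda$ and $b$.

\subsection{Pairs of conformal mappings}
For a smoothly bounded closed Jordan domain $X$, let $E(X)$ be the Banach space of functions $G$ that are holomorphic outside $X$, continuous up to $\pa X$, and zero at $\infty$. We identify $G$ with the functional $\sigma[\varphi]=\frac1{2\pi i}\oint_{\pa X}\varphi G$, and call it a \emph{charge} carried by $X$. A measure inside $X$ corresponds to its Cauchy transform. We write $q=(\sigma_1,\sigma_2)$ for two charges of mass one, with transforms $G_1,G_2$. Their image under $x\mapsto tx$ is denoted by $q^t$, and $\delta_x^{(k)}=\pa_x^k\delta_x$.

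A \emph{pair} $(f,g)$ consists of two functions univalent near $\overline\Del$. Near the unit circle, put $x=f(w)$ and $y=g(1/w)$. We take the generating function
$$\mathcal H(z_1,z_2)=z_1z_2-\sigma_1[\log(z_1-\cdot)]-\sigma_2[\log(z_2-\cdot)].$$
The pair \emph{solves} $q$ if the charges are carried by sets $X_1\subset f(\Del)$ and $X_2\subset g(\Del)$, and
\begin{equation}\label{string}\begin{split}
\pa_{z_1}\mathcal H(x,y)&=y-G_1(x)\quad\text{extends holomorphically to }|w|<1,\\
\pa_{z_2}\mathcal H(x,y)&=x-G_2(y)\quad\text{extends holomorphically to }1<|w|\leq\infty.
\end{split}\end{equation}
These string equations prescribe the periods of $\mathcal H$. By the first one, $W_0(x)=y-G_1(x)$ is holomorphic on $f(\Del)$. A \emph{reparametrization} composes both $x$ and $y$ with one M\"obius map of $w$. The following is the inversion argument of \cite[Section 4]{Teo}, adapted to \eqref{string}.

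\begin{proposition}\label{local}
Suppose that $(f,g)$ solves $q$. Then all charges near $q$ in $E(X_1)\times E(X_2)$ are solved by pairs that depend holomorphically on them. Up to reparametrization, there are no other solutions near $(f,g)$. The derivative of $W_0$ with respect to $\sigma_1$ is
\begin{equation}\label{grunsky}
dW_0(x)[\delta'_s]=\frac{\phi'(x)\phi'(s)}{(\phi(x)-\phi(s))^2}-\frac1{(x-s)^2},\hspace{1cm}\phi=f^{-1}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\mW$ be the algebra of Laurent series that converge absolutely on a thin closed annulus around the unit circle. Subscripts indicate which powers of $w$ are kept. We remove the reparametrizations by fixing $f(0)$, $f'(0)$ and $g(0)$. The variations are then $\dot x\in\mW_{\geq2}$ and $\dot y\in\mW_{\leq-1}$. Put $\omega=\dot yx'-\dot xy'$. The decomposition
$$\frac{\omega}{x'y'}=\frac{\dot y}{y'}-\frac{\dot x}{x'}\in\mW_{\leq1}\oplus\mW_{\geq2}$$
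shows that $(\dot x,\dot y)\mapsto\omega$ is an isomorphism onto $\mW$.

Consider the equations $(y-G_1(x))_{\leq-1}=0$ and $(x-G_2(y))_{\geq2}=0$. By \eqref{string}, the differentials of their left sides are $(\omega/x')_{\leq-1}$ and $-(\omega/y')_{\geq2}$. Since $x'$ is invertible in $\mW_{\geq0}$ and $w^2y'$ is invertible in $\mW_{\leq0}$, these are isomorphic images of $\omega_{\leq-1}$ and $\omega_{\geq0}$. So the implicit function theorem applies. The remaining coefficient of $w$ in $x-G_2(y)$ vanishes too, because equality of the masses gives $\oint(y-G_1)dx+\oint(x-G_2)dy=0$.

For the variation $\dot\sigma_1=\delta_s'$, the function $\omega/x'-(x-s)^{-2}$ is holomorphic inside the circle, and $\omega/y'$ is holomorphic outside. Thus $\omega=\phi'(s)(w-\phi(s))^{-2}$. As $\omega/x'$ is the variation of $y$ at fixed $x$, \eqref{grunsky} follows.
\end{proof}

\subsection{Real solutions}
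Let $\alpha,\beta$ be nonzero positive measures on $[-r,r]$, where $0<r<1$, and let
\begin{equation}\label{pick}
f(w)=c_1+\int\frac{w\,d\alpha(v)}{1-vw},\hspace{1cm}g(w)=c_2+\int\frac{w\,d\beta(u)}{1-uw},\hspace{1cm}c_1,c_2\in\R.
\end{equation}
These functions are univalent in $|w|<1/r$ (compare \cite{Tha}). Indeed, the difference quotient of $f$ is $\int d\alpha/(1-vw)(1-vw')$, and the argument of the integrand varies by less than $\pi$. Comparing singular parts, we see that $(f,g)$ solves
\begin{equation}\label{push}
\sigma_1=f_*(f'\beta),\hspace{1cm}\sigma_2=g_*(g'\alpha).
\end{equation}
Conversely, suppose that a real pair with $f'(0),g'(0)>0$ solves two probability measures on $\R$. Then \eqref{string} identifies $y$, up to a constant, with the singular part of $G_1(x)$, and likewise for $x$. So the pair satisfies \eqref{pick} and \eqref{push}.

Fix a small $\delta_0>0$. Let $\mathfrak K$ be the set of data $p=(\sigma_1,\sigma_2,I_1,I_2)$, where $\sigma_i$ is a probability measure on the closed interval $I_i$, $I_1=[-R,R]$, $I_2\subset[-1,L+1]$, $|I_2|\geq1/2$, and
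\begin{equation}\label{dense}
|J|\leq(L+1)\sigma_2(J)+\delta_0\hspace{0.7cm}\text{for all closed intervals }J\subset I_2.
\end{equation}
This set is compact for weak convergence. It contains $(\sigma_b,\sigma_a,[-R,R],[a_N,a_1])$ for large $N$.

We call a solution \eqref{pick}, \eqref{push} \emph{normalized} if $f([-r,r])=I_1$ and $g([-r,r])=I_2$. The form \eqref{pick} says that $x$ and $-y$ are Pick functions, and this is preserved by $PSL_2(\R)$. Therefore, whenever $I_1$ and $I_2$ are the images under $x$ and $y$ of disjoint real arcs that contain the singularities of $y$ and $x$ respectively, exactly one such reparametrization is normalized.

\begin{proposition}\label{real}
If $\delta_0$ is small enough, then for $p\in\mathfrak K$ and $0<t\leq1$, the dilated datum $p^t$ has exactly one normalized solution. It is continuous in $t$, and it tends to a pair $(\alpha_0w,w/\alpha_0)$ as $t\to0$.
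\end{proposition}
\begin{proof}
We first bound $r=\tanh\ell$ for any normalized solution. Suppose that $\ell\geq1$, and put $\xi(s)=\frac d{ds}f(\tanh s)$ and $\eta(s)=\frac d{ds}g(\tanh s)$. Let $\tilde\alpha$ be the measure $\alpha/(1-v^2)$, written in the variable $s=\tanh^{-1}v$. Then $\xi=\operatorname{sech}^2*\,\tilde\alpha$, and $\eta$ has a similar form. Hence $\log\xi$ and $\log\eta$ are $2$-Lipschitz. Also, $\sigma_2$ is the image of $\eta\tilde\alpha$.

Apply \eqref{dense}, which also holds for $p^t$, to the image of a unit interval in $[-\ell,\ell]$ that contains $s$. This gives
$$\eta(s)\leq C\bigl(\xi(s)\eta(s)+\delta_0\bigr).$$
So at each point, either $\xi\geq c$ or $\eta\leq C\delta_0$. Since $\int_{-\ell}^\ell\xi\leq2R$, the first case occurs on a set of measure at most $\ell_0=2R/c$. If $\ell>\ell_0$, every point is within $\ell_0+1$ of a point where the second case holds. Then $\eta\leq C\delta_0$ on all of $[-\ell,\ell]$, and
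$$1=\int\eta\,d\tilde\alpha\leq C\delta_0\int_{-\ell}^\ell\xi\leq2CR\delta_0.$$
This is false for small $\delta_0$. Thus $r$ is bounded away from $1$.

Next, we have
$$\iint\frac{d\alpha\,d\beta}{(1-uv)^2}=1,\hspace{0.7cm}\int\frac{2r\,d\alpha}{1-r^2v^2}=t|I_1|,\hspace{0.7cm}\int\frac{2r\,d\beta}{1-r^2u^2}=t|I_2|.$$
Hence the masses of $\alpha$ and $\beta$ are bounded above and below, and $r$ is comparable to $t$. So the normalized solutions form a precompact family, and limits at $t>0$ are normalized solutions. The only limit at $t=0$ is $(\alpha_0w,w/\alpha_0)$, with $\alpha_0^2=|I_1|/|I_2|$. The local solutions of Proposition \ref{local} are real for real data, by uniqueness. It follows that the number of normalized solutions is locally constant in $t$, and that it equals one for small $t$.
\end{proof}

For $(\sigma_b,\sigma_a)$, equations \eqref{pick} and \eqref{push} become \eqref{rat} and \eqref{ratstring}. Here $f$ maps the arc between its two poles nearest to $(-1,1)$ onto $\R$, so every solution can be normalized. Hence \eqref{ratstring} has exactly one solution up to reparametrization. The kernel \eqref{kappa} does not depend on this choice.

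\subsection{Continuation of the free energies}
\begin{proposition}\label{cont}
Let $p\in\mathfrak K$. There are neighbourhoods $X_i$ of $I_i$, a ball $\mathcal B$ around $p$ among the charges of mass one in $E(X_1)\times E(X_2)$, and a domain $\mathcal U\supset[0,1]$, such that every $\mF_n(q^t)$ extends holomorphically from small $t$ to $(t,q)\in\mathcal U\times\mathcal B$. At $t=1$, the derivative with respect to $\sigma_1$ satisfies $d\mF_0[\delta_x']=W_0(x)$.
\end{proposition}
\begin{proof}
We first derive equations for the series. Let $\hbar=1/N$. Shifting $z_j$ by $\hbar s$ in $\det(e^{Na_iz_j})$ and summing over $j$ multiplies the determinant by $\sum e^{sa_i}$. We write this difference equation as a contour integral, as in \cite{BC}. With $P(x)=\prod(x-z_j)$, fact (a) gives
\begin{equation}\label{diff}\begin{split}
\sigma_2[e^{s\,\cdot}]=\frac1{2\pi is}\oint\frac{P(x+\hbar s)}{P(x)}\exp\Bigl(\sum_n\hbar^{2n-2}\bigl\{&\mF_n(\sigma_1+\hbar\delta_{x+\hbar s}-\hbar\delta_x,\sigma_2)\\&-\mF_n(\sigma_1,\sigma_2)\bigr\}\Bigr)dx
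\end{split}\end{equation}
for $(\sigma_1,\sigma_2)=(\sigma_z,\sigma_a)$, up to degree $N$ in $a$. Here
$$\log\frac{P(x+\hbar s)}{P(x)}=\sum_{k\geq1}\frac{\hbar^{k-1}s^k}{k!}G_1^{(k-1)}(x).$$
At fixed degrees in $a$ and $s$, both sides of \eqref{diff} are polynomials in the moments whose coefficients are convergent series in $\hbar$. Repeating each point many times lets $\hbar\to0$ without changing the measures. Moreover, the moments of such measures are Zariski dense. So \eqref{diff} holds at each order in $\hbar$, for all charges for which (b) applies.

Put $\widehat W_n(x)=d\mF_n[\delta'_x]$ and $y=G_1+\widehat W_0$. The orders $\hbar^0$ and $\hbar^{2n}$ of \eqref{diff} read
\begin{equation}\label{orders}
\sigma_2[e^{s\,\cdot}]=\frac1{2\pi is}\oint e^{sy}dx,\hspace{1cm}\oint e^{sy}\Bigl(\widehat W_n+\sum_{k\geq1}s^kQ_{n,k}\Bigr)dx=0.
\end{equation}
The sum is finite. Each $Q_{n,k}$ is a universal polynomial in $x$-derivatives of $G_1$ and in derivatives of the $\widehat W_m$, $m<n$, taken in $x$ and in directions $\delta_x^{(j)}$, $j\geq1$. There is no term $k=0$, since the part of the exponent in \eqref{diff} that is linear in $s$ is $s(G_1+\sum\hbar^{2n}\widehat W_n)$.

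Suppose that $(x,y)$ comes from a pair. Integrating by parts and applying Runge's theorem, we see that the second equation in \eqref{orders} means that
\begin{equation}\label{split}
\widehat W_n\,dx+\sum_{k\geq1}(-\pa_y)^k\Bigl(Q_{n,k}\frac{dx}{dy}\Bigr)dy\quad\text{is holomorphic outside the contour.}
\end{equation}
The sum is an exact form. So there is exactly one $\widehat W_n$, holomorphic inside the contour, that satisfies \eqref{split}. It is found by splitting a Laurent series in $w$.

We now use \eqref{split} to define functions $W_n$ on $f(\Del)$ for every solution of \eqref{string}, starting from $W_0$. Assume that the $W_m$, $m<n$, are holomorphic on all the families of Proposition \ref{local} and invariant under small reparametrizations. We may enlarge $X_1$ to contain any compact subset of $f(\Del)$. Hence the $Q_{n,k}$ are defined, and holomorphic in the charges, on circles $|w|=\varrho<1$. For $\varrho$ near $1$, $y$ is univalent outside this circle. Then \eqref{split} defines $W_n$ independently of $\varrho$, with the same two properties.

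We claim that $W_n=\widehat W_n$ at $q^t$ for small $t$. By \eqref{string}, $W_0$ satisfies the first equation in \eqref{orders}. Both $W_0$ and $\widehat W_0$ vanish at $t=0$. The leading coefficient $V(x)$ of their difference, as a series in $t$, therefore satisfies $\oint e^{s/x}V\,dx=0$ for all $s$, and so $V=0$. The claim for $n\geq1$ follows by induction from \eqref{split}.

Finally, apply Proposition \ref{local} along the path of solutions given by Proposition \ref{real}. By local uniqueness and compactness of $[0,1]$, the functions $W_n(q^t;tx)$ are holomorphic for $(t,q)\in\mathcal U\times\mathcal B$ and $x$ near $X_1$. These sets can be chosen independently of $n$, with $\mathcal U$ simply connected. For small $t$, homogeneity gives
$$\pa_t\mF_n(q^t)=2\sigma_1\bigl[x\,W_n(q^t;tx)\bigr].$$
Integration in $t$ gives the extension, and the identity theorem gives $d\mF_0[\delta'_x]=W_0$.
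\end{proof}

\subsection{The Schur polynomial near a real point}
Define
$$\mE(\sigma)=\mF_0(\sigma,\sigma_a)+\frac12\iint\log\frac{x-x'}{2\sinh\frac{x-x'}2}\,d\sigma(x)\,d\sigma(x').$$

\begin{proposition}\label{near}
There is $\rho>0$ such that, for $b\in[-R,R]^N$ and complex $z$ with $\|z-b\|_\infty\leq\rho$,
\begin{equation}\label{meanfield}
\Lambda(z)=\log\dim V_\lambda+N^2\mE(\sigma_z)+O(1).
\end{equation}
The functional $\mE$ is real on real measures. Its derivatives of each order are uniformly bounded near these $\sigma_z$. At $\sigma_b$, the function $\Phi(x)=d\mE[\delta_x-\delta_0]$ and the second derivative satisfy
\begin{equation}\label{second}
\Phi''=D,\hspace{1cm}d^2\mE[\delta'_x,\delta'_{x'}]=-\kappa(x,x').
\end{equation}
\end{proposition}
\begin{proof}
Cover $\mathfrak K$ by finitely many small neighbourhoods on which Proposition \ref{cont} applies. For small $\rho$, the charges $(\sigma_z,\sigma_a)$ with $\|z-b\|_\infty\leq3\rho$ lie in compact subsets of the corresponding balls. This gives the bounds for $\mE$. Together with Proposition \ref{zero}, it shows that
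$$\mathcal R(t,z)=\log I_N(tz,ta)-\sum_{n\leq n_0}N^{2-2n}\mF_n(\sigma_{tz},\sigma_{ta})$$
is holomorphic and $O(N^2)$ for these $z$ and for $t$ in a neighbourhood of $[0,1]$. This domain does not depend on $n_0$.

By (c), $\mathcal R=O(N^{-2n_0})$ when $z$ is real and $t$ lies in a fixed small real interval. Apply the two constants theorem first in $t$, with $z$ real, and then on the disc $\zeta\mapsto\operatorname{Re}z+\zeta\operatorname{Im}z$, $|\zeta|\leq2$. We obtain $\mathcal R(1,z)=O(N^{2-c(2n_0+2)})$ for $\|z-b\|_\infty\leq\rho$, with $c$ independent of $n_0$. Taking $n_0$ large and using \eqref{HC} proves \eqref{meanfield}.

The second formula in \eqref{second} follows from \eqref{grunsky}. The coefficient of $s$ in the first equation of \eqref{orders} shows that $\sigma_1[W_0]$ is the mean of $\sigma_2$. The double integral in $\mE$ is translation invariant. So $\sigma[\Phi']$ does not depend on $\sigma$, and differentiating it in the direction $\delta_x'$ gives $\Phi''=D$.
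\end{proof}

Cauchy's estimate applied to the error in \eqref{meanfield} now gives, for $\|z-b\|_\infty\leq\rho/2$,
\begin{equation}\label{derivs}\begin{gathered}
|\pa_j\Lambda(z)|\leq CN,\hspace{1cm}\|\nabla^2\Lambda(z)\|_{\ell^2\to\ell^2}\leq CN,\\
|\pa_j\Lambda(z)-\pa_j\Lambda(b)|\leq C(1+\|z-b\|_1)\quad\text{if }z_j=b_j.
\end{gathered}\end{equation}

\section{Decay of Schur polynomials on the torus}

For $b\in[-R,R]^N$, put $\chi_b(\theta)=s_\lambda(e^{b+i\theta})/s_\lambda(e^b)$. We estimate this function by using random Gelfand--Tsetlin patterns. Start from the row $\nu^0=\lambda$. Given $\nu^{j-1}=\nu$, choose the next row $\nu^j=\nu'$, which is shorter by one and satisfies $\nu_i\geq\nu_i'\geq\nu_{i+1}$, with probability
$$e^{b_j(|\nu|-|\nu'|)}\,\frac{s_{\nu'}(e^{b_{j+1}},\ldots,e^{b_N})}{s_\nu(e^{b_j},\ldots,e^{b_N})}.$$
By the branching rule, $\chi_b$ is the characteristic function of the vector $(|\nu^{j-1}|-|\nu^j|)_j$. A \emph{descent} of a row $\nu$ is an index $i$ with $\nu_i>\nu_{i+1}$.

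\begin{proposition}\label{step}
For each $\eta>0$ there is $c_\eta>0$ with the following property. If $S$ is a set of at least $\eta N$ descents of $\nu$, and values $m_i$ are prescribed, then
$$\mathbb P\bigl(\nu_i'=m_i\text{ for all }i\in S\bigm|\nu\bigr)\leq e^{-c_\eta N}.$$
\end{proposition}
\begin{proof}
For $i\in S$, choose $e_i=\pm1$ with $m_i+e_i\in[\nu_{i+1},\nu_i]$. Given $\nu'$ in the event, add $e_i$ to its entries in a subset of $S$. All the rows obtained in this way, from all such $\nu'$, are distinct and admissible. Choose the subset at random, taking each index independently with probability $p$, and let $\xi_i$ be the resulting increments.

By \eqref{HC}, each unit change alters the probability of the row by a factor at least $e^{-2R}$, apart from the factor $\Delta(l)$, where $l_i=\nu_i'-i$. The latter is multiplied by $\prod_{i<j}(1+u_{ij})$, where $u_{ij}=(\xi_i-\xi_j)/(l_i-l_j)\geq-2/3$. On this range, $\log(1+u)\geq u-2u^2$. Hilbert's inequality gives
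$$\Bigl|\sum_{i<j}\mathbb Eu_{ij}\Bigr|=p\Bigl|\sum_{i\in S}\sum_{j\neq i}\frac{e_i}{l_i-l_j}\Bigr|\leq\pi pN,$$
and $\sum\mathbb Eu_{ij}^2\leq CpN$. By Jensen's inequality, the total probability of the rows obtained from $\nu'$ is at least $\exp(\eta Np\log(1/p)-CpN)$ times that of $\nu'$. Now take $p$ small.
\end{proof}

\begin{proposition}\label{decay}
If $\lambda_k-\lambda_{k+1}\leq L$, $\lambda_1-\lambda_N\geq\eps N$ and $\|b\|_\infty\leq R$, then
$$|\chi_b(\theta)|\leq2\exp\Bigl(-c\sum_{i<j}\langle\theta_i-\theta_j\rangle^2\Bigr)\hspace{0.7cm}\text{for all }\theta\in\R^N.$$
\end{proposition}
\begin{proof}
We first show that any prescribed sequence $(\nu^1,\ldots,\nu^k)$, $k<N$, has probability at most $e^{-c_1kN}$. Let $H_m$ and $h_m$ be the heights of the $m$-th columns of $\lambda$ and $\nu^k$. The skew Schur polynomial is symmetric. So the largest probability of a sequence ending at $\nu^k$ does not depend on the order of $b_1,\ldots,b_k$. For the decreasing order, it is attained when the rows are smallest, with column heights $\max(h_m,H_m-j)$ in row $j$. For the increasing order, it is attained when they are largest, with heights $\min(H_m,h_m+k-j)$.

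For $j\leq k/2$, the first of these heights is $H_m-j$ if $H_m-h_m\geq k/2$. Otherwise, the second is $H_m$. One of the two cases holds for at least $\eps N/2$ columns, and at most $L$ columns of $\lambda$ have the same height. Hence in one of the two extremal sequences, every row with $0\leq j\leq k/2$ has at least $\eps N/2L-1$ descents. Proposition \ref{step} now gives the claim.

Call a row \emph{rich} if it has more than $\eta N$ descents. If a row is not rich, the next one has at most $2\eta N$ descents. There are at most $2^{(L+1)N}$ rows of a given length. At most $e^{\tau N}$ of them have $2\eta N$ descents or fewer, where $\tau\to0$ as $\eta\to0$. So at most $2^ke^{2k\tau N+2\eta k(L+1)N}$ sequences $(\nu^1,\ldots,\nu^{2k})$ have no more than $\eta k$ rich odd rows. We fix $\eta$ so small that their total probability is at most $e^{-c_1kN}$.

Given the even rows, each entry of an odd row ranges over an interval of integers. Let $Y_n$ be the number of entries of $\nu^{2n-1}$ whose interval has more than one point. Write $\nu,\nu',\nu''$ for the rows $2n-2$, $2n-1$ and $2n$, and let $i$ be a descent of $\nu'$. If $\nu_i'>\nu_{i+1}$, then $\nu_i'$ can be lowered unless $\nu_i''=\nu_i'$. Otherwise $\nu_{i+1}'<\nu_{i+1}$, and $\nu_{i+1}'$ can be raised unless $\nu_i''=\nu_{i+1}'$. So $Y_n\leq\eta'N$ forces $\nu''$ to take prescribed values at all but $2\eta'N$ descents of $\nu'$. If $\nu'$ is rich and $\eta'$ is small, Proposition \ref{step} and a union bound show that this has conditional probability at most $e^{-cN}$. By successive conditioning, the probability that it happens for at least $\eta k/2$ rich rows with $n\leq k$ is at most $2^ke^{-c\eta kN/2}$. With $\eta''=\eta\eta'/2$, we conclude that
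\begin{equation}\label{Ysum}
\mathbb P(Y_1+\cdots+Y_k<\eta''kN)\leq e^{-ckN},\hspace{1cm}1\leq k\leq k_0=\lfloor(N-1)/2\rfloor.
\end{equation}

Let $d_n=\langle\theta_{2n-1}-\theta_{2n}\rangle$. By averaging over orderings, we can order the variables so that $d_1\geq\cdots\geq d_{k_0}$ and $N\sum d_n^2\geq c\sum_{i<j}\langle\theta_i-\theta_j\rangle^2$. Given the even rows, the entries of the odd rows are independent, and the probabilities of consecutive values have ratio between $e^{-2R}$ and $e^{2R}$. Grouping consecutive values in twos, we get
$$|\chi_b(\theta)|\leq\mathbb E\exp\Bigl(-c_2\sum_{n\leq k_0}d_n^2Y_n\Bigr)$$
for every small enough $c_2$. Let $k^*$ be the largest $k$ for which the event in \eqref{Ysum} occurs, or $0$ if there is none. Summation by parts gives $\sum d_n^2Y_n\geq\eta''N(\sum d_n^2-\pi^2k^*)$. For small $c_2$, \eqref{Ysum} gives $\mathbb E\exp(c_2\eta''\pi^2Nk^*)\leq2$, and the proposition follows.
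\end{proof}

\section{Asymptotics of Kostka numbers}

We can now evaluate the Cauchy integral for $K_{\lambda\mu}$.

\begin{theorem}\label{main}
Fix $L\geq1$ and $\eps>0$. For $N$ large and $\lambda,\mu$ satisfying \eqref{hyp}, the system \eqref{rat}, \eqref{ratstring} has a solution, unique up to reparametrization. We have $D_j\geq c$, $T>0$ and $\Gamma=O(1)$. As $N\to\infty$, the formula \eqref{formula} holds uniformly in $\lambda$ and $\mu$.

The same is true if the second condition in \eqref{hyp} is replaced by the assumptions that $\lambda_1-\lambda_N\geq\eps N$ and that the minimizer $b$ exists and satisfies $\|b\|_\infty\leq R$ for a fixed $R$.
\end{theorem}
\begin{proof}
By Proposition \ref{saddle}, it suffices to prove the second version. The assertion about \eqref{ratstring} was proved after Proposition \ref{real}. Below, $\|\cdot\|$ is the Euclidean norm.

The function $\chi_b(\theta)e^{-i\mu\cdot\theta}$ is invariant under $2\pi\Z^N+\R\mathbf 1$. Let $\mathcal C$ be the set of $\theta\in\R^N$ that minimize $\sum_{i<j}(\theta_i-\theta_j)^2$ among their translates by $2\pi\Z^N$. This is a cylinder over a fundamental domain in $\mathbf 1^\perp$. Put
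$$\tilde\chi(\theta)=\chi_b(\theta)\exp\Bigl(-i\mu\cdot\theta-\tfrac12(\mathbf 1\cdot\theta)^2\Bigr),\hspace{1cm}\tilde\bM=\bM+\mathbf 1\mathbf 1^T.$$
Then
$$K_{\lambda\mu}=s_\lambda(e^b)e^{-\mu\cdot b}\,\frac{N}{(2\pi)^{N-1/2}}\int_{\mathcal C}\tilde\chi\,d\theta.$$
Since $\det\tilde\bM=N^2T$, we must prove that
\begin{equation}\label{goal}
\int_{\mathcal C}\tilde\chi\,d\theta=(e^\Gamma+o(1))\,\mathcal G,\hspace{1cm}\mathcal G=(2\pi)^{N/2}(\det\tilde\bM)^{-1/2}.
\end{equation}

On $\mathcal C\cap\mathbf 1^\perp$, we have $|\theta_j|\leq\pi$ and $\|\theta\|^2=\min_s\sum\langle\theta_j-s\rangle^2\leq\frac1N\sum_{i,j}\langle\theta_i-\theta_j\rangle^2$. So Proposition \ref{decay} gives
\begin{equation}\label{crude}
|\tilde\chi(\theta)|\leq2e^{-cN\|\theta\|^2}\hspace{0.7cm}\text{on }\mathcal C.
\end{equation}
For $\|\theta\|_\infty\leq\rho/2$, Proposition \ref{near}, the Schwarz lemma and $\nabla\Lambda(b)=\mu$ give
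\begin{equation}\label{taylor}
\log\tilde\chi(\theta)=-\tfrac12\theta^T\tilde\bM\theta+Z(\theta)+O(\|\theta\|_\infty),\hspace{1cm}|\operatorname{Re}Z|\leq CN\|\theta\|_4^4.
\end{equation}
Here $Z$ is the remainder after order two in the Taylor series of $N^2\mE(\sigma_{b+i\theta})$. To obtain the bound, note that the cubic term is imaginary. The fourth derivative along $\theta$ is bounded by a sum of products $CN^2\prod(N^{-1}\|\theta\|_{k_l}^{k_l})$ with $\sum k_l=4$, and H\"older's inequality applies.

Compare \eqref{crude} and \eqref{taylor} on the sphere $\|\theta\|=C_0N^{-1/2}$, with $C_0$ large. This gives $\tilde\bM\geq cN$. Also $\tilde\bM\leq CN$. Hence $D_j\geq c$, $T>0$, $\Gamma=O(1)$ and $\mathcal G\geq(CN)^{-N/2}$. By \eqref{crude}, the region $\|\theta\|>C_1$ contributes $o(\mathcal G)$ if $C_1$ is large.

Let $\delta=N^{-2/5}$. The function $N\sum\min(|\theta_j|,\delta)^4$ has Lipschitz constant $O(N^{3/10})$. Under any centred Gaussian law with covariance at most $C/N$, it has bounded mean. By Gaussian concentration,
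\begin{equation}\label{UI}
\mathbb E\exp\Bigl(sN\sum_j\min(|\theta_j|,\delta)^4\Bigr)=O(1)\hspace{0.7cm}\text{for each fixed }s.
\end{equation}

Next consider $\theta\in\mathcal C$ such that $\|\theta\|\leq C_1$ and $S=\{j:|\theta_j|>\delta\}$ is not empty. Then $|S|\leq N/2$ and $\|\theta\|_\infty\leq4$. Write $\theta=\theta'+\theta''$, where $\theta''$ is the part supported on $S$. For $|\zeta|\leq\rho/4\delta$, put $z=b+\zeta\theta'$ and
$$\psi(\zeta)=\frac{s_\lambda(e^{z+i\theta''})}{s_\lambda(e^z)}\,e^{-i\theta''\cdot\nabla\Lambda(z)}.$$
For real $\zeta$, Proposition \ref{decay} gives $|\psi|\leq2e^{-cN\|\theta''\|^2}$.

We claim that $|\psi|\leq e^{CN\|\theta''\|^2}$ on the whole disc. For the coordinates in $S$ with $|\theta_j|\leq\rho/4$, this follows from Taylor's formula and \eqref{derivs}. There are at most $C\|\theta''\|^2$ other coordinates in $S$. Each can be moved in a disc of radius $\rho/4$ at the cost of a factor $e^{CN}$, again by \eqref{derivs}. Since $s_\lambda$ is a polynomial of degree at most $LN$ in each variable, Cauchy's estimate extends this bound to the whole circle. This proves the claim.

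In the upper half disc, the harmonic measure of the arc at $\zeta=i$ is $O(\delta)$. So the two constants theorem gives $|\psi(i)|\leq2e^{-cN\|\theta''\|^2}$. Using the last bound in \eqref{derivs}, we obtain
$$|\tilde\chi(\theta)|\leq2|\tilde\chi(\theta')|\exp\bigl(-cN\|\theta''\|^2+C\|\theta''\|_1(1+\|\theta'\|_1)\bigr).$$
As $\|\theta''\|_1\leq\|\theta''\|^2/\delta$ and $\|\theta'\|_1\leq C_1\sqrt N$, the exponent is at most $-cN^{1/5}|S|$. Deleting the rows and columns in $S$ divides $\det\tilde\bM$ by at most $(CN)^{|S|}$. So by \eqref{taylor} and \eqref{UI}, the integral of $|\tilde\chi(\theta')|$ over the coordinates outside $S$ is at most $C(CN)^{|S|/2}\mathcal G$. Summing over $S\neq\emptyset$, we find that this region also contributes $o(\mathcal G)$.

It remains to integrate over the cube $\|\theta\|_\infty\leq\delta$, which lies in $\mathcal C$. Let $\theta$ be Gaussian with covariance $\tilde\bM^{-1}$. The cube has probability tending to one, and $e^Z$ is bounded in $L^2$ on it by \eqref{taylor} and \eqref{UI}. So we need only the limiting law of $Z$. The entries of $\tilde\bM-N\operatorname{diag}(D_j)$ are bounded. Two applications of the resolvent identity therefore give
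$$\mathbb E\,\theta_i\theta_j=\frac{\delta_{ij}}{ND_j}+O(N^{-2}).$$
Consider the charges
$$\xi_1=\sum_j\theta_j\delta'_{b_j},\hspace{1cm}\xi_2=\sum_j\frac{\delta''_{b_j}}{ND_j},\hspace{1cm}\xi=N(\sigma_{b+i\theta}-\sigma_b).$$
We compute second moments of their Cauchy transforms on a contour inside $X_1$. This shows that, in probability, $\xi_1=O(1)$ and $\xi=i\xi_1-\frac12\xi_2+o(1)$ in $E(X_1)$. Now
$$N^2\mE(\sigma_{b+i\theta})-N^2\mE(\sigma_b)=N\sum_j\bigl(\Phi(b_j+i\theta_j)-\Phi(b_j)\bigr)+\tfrac12d^2\mE[\xi,\xi]+o(1).$$
By \eqref{second}, it follows that in probability
\begin{equation*}\begin{split}
Z={}&-\frac{iN}6\sum_jD_j'\theta_j^3+\frac N{24}\sum_jD_j''\theta_j^4+\frac i{2N}\sum_{j,k}\theta_j\frac{\pa_2\kappa(b_j,b_k)}{D_k}\\&-\frac1{8N^2}\sum_{j,k}\frac{\pa_1\pa_2\kappa(b_j,b_k)}{D_jD_k}+o(1).
\end{split}\end{equation*}
The quartic sum equals $\frac1{8N}\sum D_j''/D_j^2+o(1)$. The imaginary part of $Z$ is $-Y-\frac12\bh\cdot\theta+o(1)$, where
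$$Y=\frac N6\sum_jD_j'\bigl(\theta_j^3-3\theta_j\,\mathbb E\theta_j^2\bigr).$$

The variable $Y$ lies in the third Wiener chaos, and its variance is $\frac1{6N}\sum D_j'^{\,2}/D_j^3+o(1)$. Its contractions have squared norm $O(1/N)$, because the correlation matrix of $\theta$ has bounded absolute row sums. By the multivariate fourth moment theorem \cite[Theorems 5.2.7 and 6.2.3]{NP}, vanishing of the contractions implies that $Y$ and $\bh\cdot\theta$ are asymptotically independent and Gaussian. Finally, $\bh\perp\mathbf 1$ by the symmetry of $\kappa$, so $\bh\cdot\theta$ has variance $\bh^T\bM^+\bh$. Along any sequence of data for which these bounded quantities converge, we obtain \eqref{goal} with $\Gamma$ given by \eqref{Gamma}. This also proves uniformity.
\end{proof}

\section{Special cases}

In this section, we take $\mu=(m,\ldots,m)$, so that $K_{\lambda\mu}$ is the dimension of the zero weight space of $V_\lambda$ for $SL_N$. By symmetry, $b=0$. The string equations can then be solved explicitly. We take all $u_j=0$, so that $g$ is linear and
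$$x=\frac1N\sum_i\frac1{y-a_i}.$$
Thus $\phi$ is a M\"obius function of the inverse series $y=1/x+k_1+k_2x+k_3x^2+k_4x^3+\cdots$, whose coefficients are the free cumulants of $\sigma_a$. In terms of the central moments $m_j$ of $\sigma_a$, they are $k_2=m_2$, $k_3=m_3$ and $k_4=m_4-2m_2^2$. Expanding \eqref{kappa}, we find that
\begin{equation*}\begin{split}
\kappa(x,x')={}&k_2-\frac1{12}+2k_3(x+x')+k_4(3x^2+4xx'+3x'^{\,2})\\&+2k_2^2xx'+\frac{(x-x')^2}{240}+\cdots.
\end{split}\end{equation*}
Put $v=m_2-1/12$. Then $D_j=v$, $\bh=0$ and $T=N^{N-2}v^{N-1}$. Theorem \ref{main} gives the following.

\begin{proposition}
Suppose that $\lambda_k-\lambda_{k+1}\leq L$, $\lambda_1-\lambda_N\geq\eps N$, and $\sum\lambda_i=mN$ with $m\in\Z$. Then, uniformly as $N\to\infty$,
$$K_{\lambda,(m,\ldots,m)}\sim\frac{\sqrt N\,\dim V_\lambda}{(2\pi Nv)^{(N-1)/2}}\exp\Bigl(\frac{m_4-3m_2^2+\frac1{120}}{4v^2}-\frac{m_3^2}{3v^3}\Bigr).$$
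\end{proposition}

For $\lambda=(N-1,\ldots,1,0)$ with $N$ odd, we have $\dim V_\lambda=2^{N(N-1)/2}$ and $m_3=0$. Up to $O(N^{-2})$, $m_2=1/3$ and $m_4=1/5$. The exponent tends to $-1/2$, and we recover \eqref{mckay}. For $\lambda=(2N-2,\ldots,2,0)$, the corresponding values are $m_2=3/4$ and $m_4=81/80$, and we obtain
$$K_{\lambda,(N-1,\ldots,N-1)}\sim\Bigl(\frac{3^{N+1}}{4\pi N}\Bigr)^{(N-1)/2}N^{1/2}e^{-3/8}.$$
This is the number of Eulerian oriented graphs found in \cite{McK}.

\end{document}
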